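\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Sharp lower estimates for random linear combinations of functions from $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a random polynomial in an arbitrary system of integrable functions majorizes a Gaussian variable, with constant $1-o(1)$, on a range of scales determined by one parameter of the system. This gives asymptotically sharp lower bounds for its uniform and integral-uniform norms, with exponentially small exceptional probability, and proves a conjecture of Grigoriev. We also prove the conjecture of Montgomery-Smith and Semenov on the choice of signs.
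\end{abstract}

\maketitle

\section{Introduction}

Let $f_0,f_1,\dots,f_n$ be integrable functions on a probability space $(X,\mu)$ and let $\xi_1,\dots,\xi_n$ be independent random variables on $(\Omega,\Prob)$. We ask how small the random polynomial
\begin{equation}\label{poly}
F(\omega,x)=f_0(x)+\sum_{i=1}^n\xi_i(\omega)f_i(x)
\end{equation}
can be as a function of $x$. Functions and variables are real unless we say otherwise. The main case, and the one treated in the works quoted below, is $f_0=0$.

For the trigonometric system with random signs, Salem and Zygmund~\cite{sz} found that $\|F\|_\infty$ is typically of order $\sqrt{n\log n}$. Kashin and Tzafriri~\cite{kt0,kt} discovered that the lower estimate needs no group structure: it holds for every orthonormal system bounded in $L_3$. They also introduced the {\it integral-uniform norms}
$$
\|f\|_{m,\infty}=\int_{X^m}\max_{1\le j\le m}|f(x_j)|\,d\mu(x_1)\dots d\mu(x_m),
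$$
which increase from $\|f\|_1$ to $\|f\|_\infty$. Grigoriev~\cite{g1} extended their estimates to these norms and to nonorthogonal systems. In~\cite{g2} he dispensed with integrability of order higher than one, assuming only
\begin{itemize}
\item[\bf(d)] $\|f_i\|_1=1$ for $1\le i\le n$, and $\|\sum_{i=1}^n\theta_if_i\|_1\le Mn^{\frac12+p}$ for all $\theta_i=\pm1$.
\end{itemize}

\head{Theorem A} (\cite[Theorem 1]{g2}){\bf.}
{\it Suppose that {\bf(d)} holds with $0\le p<\frac1{12}$, and that $\E\xi_i=0$, $\E\xi_i^2=1$, $\E|\xi_i|^3\le M^3$. Then, with positive $c,C,q$ depending on $p$ and $M$,}
$$
\Prob\Big\{\Big\|\sum_{i=1}^n\xi_if_i\Big\|_{m,\infty}\le c\sqrt{n(1+\log m)}\Big\}\le Cm^{-q},\qquad m\le n.
$$

The conclusion fails for $p=\frac12$, and Conjecture~2 of~\cite{g2} asserts that it holds for all $p<\frac12$. We are not aware of any later improvement of the range $p<\frac1{12}$. The proofs in~\cite{kt,g1,g2} combine a two-dimensional central limit theorem with a second moment argument, and give a power bound for the exceptional probability.

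We prove the conjecture, and also find the best constant and the true scale of the exceptional probability. The functions need not be normalized, so arbitrary non-random coefficients are allowed. Assuming that $f_1,\dots,f_n$ are nonzero, put
\begin{equation}\label{param}
a_i=\|f_i\|_1,\quad \sigma^2=\sum_{i=1}^na_i^2,\quad
\Delta=\max_{\theta_i=\pm1}\Big\|\sum_{i=1}^n\theta_ia_if_i\Big\|_1,\quad
R=\frac{\sigma^4}{\Delta^2}.
\end{equation}
The number $R\ge1$ plays the role of the dimension of the system. Condition {\bf(d)} gives $\sigma^2=n$ and $R\ge M^{-2}n^{1-2p}$. Of the random coefficients we require
\begin{itemize}
\item[\bf(u)] $\E\xi_i=0$, $\E\xi_i^2=1$, and $\E\xi_i^2\mathbf 1_{\{|\xi_i|>B\}}\le\varphi(B)$ for all $i$ and $B$, where $\varphi$ is a fixed function tending to zero at infinity.
\end{itemize}
This covers standardized variables with bounded moments of any order greater than two, and all identically distributed standardized variables.

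Let $f^*$ be the decreasing rearrangement of $|f|$ and, for real $t\ge1$, let
$$
\|f\|'_t=t\int_0^{1/t}f^*(s)\,ds.
$$
Throughout, $Z$ is a standard Gaussian variable. Both $\|Z\|'_m$ and $\|Z\|_{m,\infty}$ are of order $\sqrt{1+\log m}$, and both are asymptotic to $\sqrt{2\log m}$. Our main result is as follows.

\begin{thm}\label{main}
Let $\{\xi_i\}_1^n$ satisfy {\bf(u)} and let $0<\eta<1$. There are $c,C>0$, depending only on $\eta$ and $\varphi$, such that for every system $\{f_i\}_0^n\subset L_1$ and every real $m\ge1$
\begin{equation}\label{main1}
\Prob\big\{\|F\|'_t\ge(1-\eta)\sigma\|Z\|'_t\ \text{ for all }t\in[1,m]\big\}\ge1-Ce^{-cR/m},
\end{equation}
and for every integer $m\ge1$
\begin{equation}\label{main2}
\Prob\big\{\|F\|_{m,\infty}<(1-\eta)\sigma\|Z\|_{m,\infty}\big\}\le Ce^{-cR/m}.
\end{equation}
\end{thm}

\begin{cor}\label{unif}
Under the same assumptions, with $c,C>0$ depending only on $\eta$ and $\varphi$,
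$$
\Prob\{\|F\|_\infty\le u\sigma\}\le C\exp\big(-cR\,e^{-(1+\eta)u^2/2}\big),\qquad u\ge0.
$$
\end{cor}

\begin{cor}\label{conj}
Assume {\bf(u)} and {\bf(d)} with $0\le p<\frac12$, and let $0<\beta<1-2p$. Then for all $m\le n$
\begin{align}
\Prob\big\{\|F\|_{m,\infty}\le c_0\sqrt{\beta n(1+\log m)}\big\}&\le C\exp\big(-cn^{1-2p-\beta}\big),\label{conj1}\\
\Prob\big\{\|F\|_\infty\le\sqrt{2\beta n\log n}\big\}&\le C\exp\big(-cn^{(1-2p-\beta)/2}\big).\label{conj2}
\end{align}
Here $c_0>0$ is absolute and $c,C>0$ depend on $p,\beta,M,\varphi$.
\end{cor}

Estimate (\ref{conj1}) proves Grigoriev's conjecture. By Remark~\ref{sharp} below, the factor $1-\eta$ in (\ref{main2}) cannot be replaced by a constant greater than one, the factor $1+\eta$ in Corollary~\ref{unif} cannot be replaced by a constant less than one, and the threshold $\beta=1-2p$ in (\ref{conj2}) is exact. Theorem~\ref{main} also contains the estimates with non-random coefficients from~\cite{kt,g1}; see Remark~\ref{old}.

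Beyond the scale $R$, random signs need not make the norms grow any further. Suitably chosen signs do, and one choice serves all scales. Let $r_i$ denote the Rademacher functions.

\begin{thm}\label{signs}
For any $f_1,\dots,f_n\in L_1(X,\mu)$ there are signs $\theta_i=\pm1$ such that
$$
\Big\|\sum_{i=1}^n\theta_if_i\Big\|'_t\ge2^{-24}\Big\|\sum_{i=1}^n\|f_i\|_1\,r_i\Big\|'_t\qquad\text{for all }t\ge1.
$$
\end{thm}

This proves the sign conjecture of Montgomery-Smith and Semenov~\cite{ms}, both in its original form and in the form stated as Conjecture~1 in~\cite{g2}.

Section~\ref{aux} collects the auxiliary results, and Theorem~\ref{main} and its corollaries are proved in Section~\ref{proof}. In Section~\ref{app} we discuss earlier work on the sign problem, prove Theorem~\ref{signs}, and pose two questions.

\section{Auxiliary Results}\label{aux}

\head{The Norms $\|\cdot\|'_t$.}
We write $|y|_2$ for the Euclidean norm, and $\|f\|'_{t,\nu}$ when the measure has to be specified. On any probability space we have the standard formulas
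\begin{align}
\|f\|'_t&=\sup\Big\{\int hf\,d\mu:\ \|h\|_\infty\le t,\ \|h\|_1\le1\Big\}\label{dual}\\
&=\min_{\tau\ge0}\Big\{\tau+t\int(|f|-\tau)_+\,d\mu\Big\}.\label{hinge}
\end{align}
The norm $\|f\|'_t$ is nondecreasing in $t$, while $\|f\|'_t/t$ is nonincreasing. Conditional expectations do not increase it. By~\cite[Theorem 2]{g2}, $\|f\|'_m\le2\|f\|_{m,\infty}$. The minimum of $m$ independent uniform variables has density $m(1-s)^{m-1}$, so integration by parts gives, for $m\ge2$,
\begin{equation}\label{beta}
\|f\|_{m,\infty}=m\!\int_0^1\! f^*(s)(1-s)^{m-1}ds=m(m-1)\!\int_0^1\! s\|f\|'_{1/s}(1-s)^{m-2}ds.
\end{equation}

As in~\cite{kt,g1}, we shall change the density. If $d\nu=\psi\,d\mu$ is a probability measure and $\psi\ge\alpha>0$, then
\begin{equation}\label{dens}
\|f/\psi\|_{L_1(\nu)}=\|f\|_{L_1(\mu)},\qquad \alpha\|f/\psi\|'_{t,\nu}\le\|f\|'_{t,\mu}.
\end{equation}
Indeed, if $h$ is admissible in (\ref{dual}) for $\nu$, then $\alpha h$ is admissible for $\mu$.

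\head{Factorization and Concentration.}
We use two known results. The first is Grothendieck's theorem, with the bound $K_G<2$; see~\cite{pis}.

\begin{prop}\label{groth}
Suppose that a real matrix satisfies $|\sum_{i,k}u_{ik}y_ih_k|\le\Delta$ whenever $|y_i|,|h_k|\le1$. Then there are probability vectors $(\pi_i)$ and $(q_k)$ such that for all real $y,h$
$$
\Big|\sum_{i,k}u_{ik}y_ih_k\Big|\le2\Delta\Big(\sum_i\pi_iy_i^2\Big)^{1/2}\Big(\sum_kq_kh_k^2\Big)^{1/2}.
$$
\end{prop}

The second combines the convex Poincar\'e inequality~\cite[Chapter 3]{blm} with Talagrand's concentration inequality~\cite{tal}.

\begin{prop}\label{conc}
Let $\zeta$ be a random vector with independent coordinates in $[-B,B]$, and let $N:\mathbb R^n\to\mathbb R$ be convex and $\ell$-Lipschitz for $|\cdot|_2$. Then $\Var N(\zeta)\le4B^2\ell^2$ and, with absolute constants $c,C>0$,
$$
\Prob\{|N(\zeta)-\E N(\zeta)|\ge u\}\le C\exp\big(-cu^2/(B\ell)^2\big),\qquad u>0.
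$$
\end{prop}

\head{Comparison Lemmas.}
For the rest of this section fix $0<\eps<\frac1{20}$ and $B\ge1$. Let $\zeta_i$ be independent variables with $\E\zeta_i=0$, $\E\zeta_i^2=1$, $|\zeta_i|\le B$. The first lemma concerns the value of a polynomial at one point.

\begin{lem}\label{point}
There is $\Lambda_0=\Lambda_0(\eps,B)>0$ with the following property. Let $0\le a_i\le\Lambda\le\Lambda_0$ and $\sum a_i^2=1$. Then for all $w\in\mathbb R$, $W\in\mathbb R^n$ and $1\le t\le\Lambda^{-2}$
$$
\Big\|w+\sum_iW_i\zeta_i\Big\|'_{t,\Prob}\ge(1-3\eps)\|Z\|'_t\sum_ia_i|W_i|.
$$
\end{lem}

In the next two lemmas $G=g_0+\sum_{i=1}^n\zeta_ig_i$, where $\nu$ is a probability measure, $g_0\in L_1(\nu)$, and
\begin{equation}\label{bessel}
\Big\|\sum_{i=1}^nz_ig_i\Big\|_{L_2(\nu)}\le\Lambda|z|_2\qquad\text{for all }z\in\mathbb R^n.
\end{equation}

\begin{lem}\label{transfer}
For all $t\ge1$,
$$
\|G\|'_{t,\Prob\times\nu}\le(1+2\eps)\,\E\|G\|'_{t,\nu}+C(\eps)B\Lambda\sqrt{t(1+\log t)}.
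$$
\end{lem}

\begin{lem}\label{bes}
Suppose also that $\sum_{i=1}^n\|g_i\|_1^2=1$. There are $c_1,C_1>0$, depending only on $\eps$ and $B$, such that for every $m\ge1$
$$
\Prob\big\{\|G\|'_{t,\nu}\ge(1-8\eps)\|Z\|'_t\ \text{ for all }t\in[1,m]\big\}\ge1-C_1e^{-c_1/(m\Lambda^2)}.
$$
\end{lem}

\head{Remark on Lemmas \ref{point}--\ref{bes}.}
The main difficulty in~\cite{g2} is that the normal approximation for $F(\cdot,x)$ may fail at every point $x$. Lemma~\ref{point}, proved by Lindeberg's replacement method, gives a one-sided comparison that holds at every point. Averaging convex functions over $x$ and over the coefficients is an idea used for random signs in~\cite{ms}. Lemma~\ref{transfer} converts this averaged information into a statement about a typical $\omega$.

\begin{proof}[\bf Proof of Lemma \ref{point}]
By homogeneity assume $\sum a_i|W_i|=1$. Put $\kappa=\sqrt\Lambda$ and
$$
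W_i'=\sign(W_i)\min(|W_i|,\kappa),\qquad S=\sum W_i\zeta_i,\qquad S'=\sum W_i'\zeta_i.
$$

Suppose first that $|W'|_2<1-\eps$. At most $\kappa^{-2}$ indices have $|W_i|>\kappa$, so
$$
1\le|W'|_2+\Lambda\sum_{|W_i|>\kappa}|W_i|\le1-\eps+\kappa|W|_2 .
$$
Thus $|W|_2\ge\eps/\kappa$. Since $\E S^4\le4B^2|W|_2^4$, H\"older's inequality gives $\E|S|\ge|W|_2/(2B)$. Also $\E|S|\le\E|w+S|+|w|\le2\E|w+S|$. Therefore
$$
\|w+S\|'_t\ge\E|w+S|\ge\frac{\eps}{4B\sqrt\Lambda}.
$$
If $\Lambda_0$ is small, this exceeds $\|Z\|'_t$ for all $t\le\Lambda^{-2}$.

Now suppose that $|W'|_2\ge1-\eps$. Choose $\alpha=\alpha(\eps,B)>0$ so that
\begin{equation}\label{alpha}
(1-\eps)^2\,\E Z^2e^{\alpha|Z|}\le e^{-\alpha B}.
\end{equation}
Let $A=\alpha/\kappa$ and let $Y$ be an independent variable with density $\frac A2e^{-A|y|}$. Fix $\tau\ge0$ and set $\Phi(y)=\E(|y+Y|-\tau)_+$. Then
$$
\Phi''(y)=\tfrac A2\big(e^{-A|y-\tau|}+e^{-A|y+\tau|}\big),\qquad e^{-A|u|}\le\frac{\Phi''(y+u)}{\Phi''(y)}\le e^{A|u|}.
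$$
For $|v|\le\kappa$ and all $y$, Taylor's formula and (\ref{alpha}) yield
$$
\E\Phi(y+v\zeta_i)\ge\Phi(y)+\tfrac12v^2e^{-\alpha B}\Phi''(y)\ge\E\Phi\big(y+(1-\eps)vZ\big).
$$
Replace the summands of $S'$ one at a time by independent Gaussian summands. With $\rho=(1-\eps)|W'|_2\ge1-2\eps$ we get
$$
\E(|w+S'+Y|-\tau)_+\ge\E(|w+\rho Z+Y|-\tau)_+\ge\E(|\rho Z|-\tau)_+ .
$$
The last step holds because $y\mapsto\E(|y+\rho Z|-\tau)_+$ is even and convex. By (\ref{hinge}) and the triangle inequality,
$$
\|w+S'\|'_t\ge\rho\|Z\|'_t-\|Y\|'_t=\rho\|Z\|'_t-\frac{\sqrt\Lambda\,(1+\log t)}\alpha\ge(1-3\eps)\|Z\|'_t
$$
for $t\le\Lambda^{-2}$, provided $\Lambda_0$ is small.

Finally, $v\mapsto\E(|y+v\zeta_i|-\tau)_+$ is convex and, by Jensen's inequality, minimal at $v=0$. So it does not decrease when $W_i'$ is replaced by $W_i$. Doing this for each $i$ and using (\ref{hinge}), we obtain $\|w+S\|'_t\ge\|w+S'\|'_t$.
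\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{transfer}]
For $s\ge0$ put
$$
Q(s)=\sup\Big\{\int hG\,d\nu:\ |h|\le1,\ \int|h|\,d\nu\le s\Big\},\qquad \bar Q(s)=\E Q(s).
$$
Then $tQ(1/t)=\|G\|'_{t,\nu}$, and $\bar Q$ is concave and nondecreasing with $\bar Q(0)=0$. An admissible $h$ has $\|h\|_2\le\sqrt s$. Hence $Q(s)$ is a convex $\Lambda\sqrt s$-Lipschitz function of $\zeta$, and $\Var Q(s)\le4B^2\Lambda^2s$.

Let $s_l=\eps(1+\eps)^l/t$ for $0\le l\le k$, where $k$ is the first index with $s_k\ge1$. Note that $k+1\le C'(\eps)(1+\log t)$. Take any $h(\omega,x)$ with $|h|\le1$ and $\E\int|h|\,d\nu\le1/t$. Let $V(\omega)$ be the least $s_l$ that is at least $\int|h|\,d\nu$. Then $V\le\eps/t+(1+\eps)\int|h|\,d\nu$, so $\E V\le(1+2\eps)/t$. Jensen's inequality and two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\E\int hG\,d\nu&\le\E\bar Q(V)+\sum_l\E\big(Q(s_l)-\bar Q(s_l)\big)\mathbf 1_{\{V=s_l\}}\\
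&\le\bar Q(\E V)+2B\Lambda\sum_l\sqrt{s_l\Prob\{V=s_l\}}\\
&\le(1+2\eps)\bar Q(1/t)+2B\Lambda\sqrt{(k+1)(1+2\eps)/t}.
\end{align*}
Multiply by $t$ and take the supremum over $h$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{bes}]
By enlarging $C_1$ we may assume that $m\Lambda^2$ is smaller than any prescribed constant depending on $\eps$ and $B$. Put $a_i=\|g_i\|_1$. By (\ref{bessel}), $a_i\le\Lambda$. Fix $t\in[1,m]$. By Lemma~\ref{point} and (\ref{hinge}), for all $x$ and $\tau\ge0$
$$
\tau+t\,\E(|G(x)|-\tau)_+\ge(1-3\eps)\|Z\|'_t\sum_ia_i|g_i(x)|.
$$
Integrating in $x$ and minimizing in $\tau$, we get $\|G\|'_{t,\Prob\times\nu}\ge(1-3\eps)\|Z\|'_t$. Since $t\Lambda^2$ is small, the last term in Lemma~\ref{transfer} is at most $\eps\|Z\|'_t$. Hence
$$
\E\|G\|'_{t,\nu}\ge(1-6\eps)\|Z\|'_t.
$$
The function $\zeta\mapsto\|G\|'_{t,\nu}$ is convex and $\Lambda\sqrt t$-Lipschitz, and $\|Z\|'_t\ge\frac12$. By Proposition~\ref{conc},
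\begin{equation}\label{one}
\Prob\big\{\|G\|'_{t,\nu}<(1-7\eps)\|Z\|'_t\big\}\le Ce^{-c_1/(t\Lambda^2)}.
\end{equation}

Apply (\ref{one}) at $t=1$ and at all points $m(1+\eps)^{-l}\ge1$, $l=0,1,\dots$. We may assume $c_1/(m\Lambda^2)\ge1$, so the exceptional probabilities add up to at most $C_1e^{-c_1/(m\Lambda^2)}$. For each $t\in[1,m]$, one of the chosen points $t'$ satisfies $t'\le t\le(1+\eps)t'$. Outside the exceptional events,
$$
\|G\|'_{t,\nu}\ge\|G\|'_{t',\nu}\ge(1-7\eps)\|Z\|'_{t'}\ge\frac{1-7\eps}{1+\eps}\|Z\|'_t\ge(1-8\eps)\|Z\|'_t .
$$
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We reduce the theorem to Lemma~\ref{bes}. Multiplying all the functions by a constant does not change $R$, so assume $\sigma=1$ and $\Delta=R^{-1/2}$. Put $\eps=\eta/20$.

\head{Step 1.}
Replace $f_0,\dots,f_n$ by their conditional expectations with respect to the finite algebra generated by $\sign f_1,\dots,\sign f_n$. This preserves $a_1,\dots,a_n$ and does not increase the norms $\|F\|'_t$ or $\|\sum\theta_ia_if_i\|_1$. In proving (\ref{main1}) we may therefore assume that $X$ consists of finitely many points of positive measure.

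\head{Step 2.}
We obtain (\ref{bessel}) for a large subsystem after a change of density. This use of factorization is familiar from the work of Bourgain and Tzafriri~\cite{bt}. Apply Proposition~\ref{groth} to $u_{ix}=a_if_i(x)\mu\{x\}$ and set
$$
\nu=(1-\eps)\mu+\eps q,\quad \psi=\frac{d\nu}{d\mu},\quad g_i=\frac{f_i}\psi,\quad I=\{1\le i\le n:\ \pi_i\le a_i^2/\eps\}.
$$
Then $\sum_{i\notin I}a_i^2\le\eps$. For $z$ supported on $I$, take $y_i=z_i/a_i$ in Proposition~\ref{groth}. This gives
$$
\Big|\int h\sum_{i\in I}z_ig_i\,d\nu\Big|\le\frac{2\Delta}\eps\,|z|_2\,\|h\|_{L_2(\nu)}.
$$
So $\{g_i\}_{i\in I}$ satisfies (\ref{bessel}) with $\Lambda=2/(\eps\sqrt R)$. In particular, $a_i=\|g_i\|_{L_1(\nu)}\le\Lambda$ for $i\in I$. By (\ref{dens}),
\begin{equation}\label{back}
\|F\|'_{t,\mu}\ge(1-\eps)\|F/\psi\|'_{t,\nu}.
\end{equation}

\head{Step 3.}
Next we make the coefficients bounded. Choose $B_0\ge1$ with $\varphi(B_0)\le\eps$ and let $\mathcal J=\{i\in I:|\xi_i|\le B_0\}$. We have $\Prob\{|\xi_i|>B_0\}\le\eps$ and $\sum_{i\in I}a_i^4\le\Lambda^2$. By Hoeffding's inequality,
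\begin{equation}\label{hoef}
\Prob\Big\{\sum_{i\in I\setminus\mathcal J}a_i^2>2\eps\Big\}\le e^{-2\eps^2/\Lambda^2}.
\end{equation}

Condition on a value of $\mathcal J$ outside this event, and on all $\xi_i$ with $i\notin\mathcal J$. The variables $\xi_i$, $i\in\mathcal J$, remain independent. The conditional mean $e_i$ of $\xi_i$ satisfies $|e_i|\le\eps/(1-\eps)$, and its conditional second moment lies between $1-\eps$ and $(1-\eps)^{-1}$. So its conditional variance $v_i^2$ lies between $1-2\eps$ and $(1-\eps)^{-1}$. The variables $\zeta_i=(\xi_i-e_i)/v_i$ have mean zero and variance one, and are bounded by $B=3B_0$. Moreover,
$$
\tilde\sigma^2:=\sum_{i\in\mathcal J}v_i^2a_i^2\ge(1-2\eps)(1-3\eps)\ge1-5\eps .
$$
Under the conditioning we can write
$$
\frac F{\tilde\sigma\psi}=\tilde g_0+\sum_{i\in\mathcal J}\zeta_i\tilde g_i,\qquad\tilde g_i=\frac{v_ig_i}{\tilde\sigma},
$$
with a non-random $\tilde g_0$. The functions $\tilde g_i$, $i\in\mathcal J$, satisfy the assumptions of Lemma~\ref{bes} with $2\Lambda$ in place of $\Lambda$. Combine that lemma with (\ref{back}) and (\ref{hoef}). Outside an event of probability at most $e^{-2\eps^2/\Lambda^2}+C_1e^{-c_1/(4m\Lambda^2)}\le Ce^{-cR/m}$ we get
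$$
\|F\|'_{t,\mu}\ge(1-\eps)(1-5\eps)(1-8\eps)\|Z\|'_t\ge(1-\eta)\|Z\|'_t,\qquad1\le t\le m.
$$
This is (\ref{main1}).

\head{Step 4.}
For $m=1$, (\ref{main2}) is contained in (\ref{main1}). Let $m\ge2$ and apply (\ref{main1}) with $m/\eta$ in place of $m$. The function $s\mapsto s\|Z\|'_{1/s}$ is increasing. So for $f=Z$ the interval $s<\eta/m$ contributes at most $\eta\|Z\|'_m\le2\eta\|Z\|_{m,\infty}$ to the right side of (\ref{beta}). Hence, with probability at least $1-Ce^{-c\eta R/m}$,
$$
\|F\|_{m,\infty}\ge(1-\eta)(1-2\eta)\|Z\|_{m,\infty}.
$$
Replacing $\eta$ by $\eta/3$ completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[\bf Proof of Corollary \ref{unif}]
Choose $\eta'\in(0,1)$ with $(1-\eta')^2(1+\eta)>1$. Since $\|Z\|'_m\sim\sqrt{2\log m}$, there is $A=A(\eta)\ge1$ such that $(1-\eta')\|Z\|'_m>u$ for all $u\ge0$ and $m=Ae^{(1+\eta)u^2/2}$. Apply (\ref{main1}) with these $\eta'$ and $m$, and use $\|F\|_\infty\ge\|F\|'_m$.
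\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{conj}]
Here $\sigma^2=n$ and $R\ge M^{-2}n^{1-2p}$. The integer $m'=\lceil m^\beta\rceil$ satisfies $m'\le\min(m,2n^\beta)$ and $1+\log m'\ge\beta(1+\log m)$. So (\ref{main2}), applied to $m'$ with $\eta=\frac12$, gives (\ref{conj1}). For (\ref{conj2}) use Corollary~\ref{unif} with $u^2=2\beta\log n$ and $\eta\beta\le(1-2p-\beta)/2$.
\end{proof}

The conjectured bound $\E\|\sum\xi_if_i\|_{m,\infty}\ge c\sqrt{n(1+\log m)}$, $m\le n$, follows as well. For large $n$ use (\ref{conj1}). For bounded $n$ use $\E\|\sum\xi_if_i\|_1\ge\E|\xi_1|\ge c(\varphi)$.

\begin{rem}[Sharpness]\label{sharp}
Let $N$ be a power of two and let $X$ consist of $N$ points of equal measure. Take the $N$ Walsh functions on $X$, each repeated $d$ times, so that $n=Nd=\sigma^2$. Let $f_0=0$ and let the $\xi_i$ be Gaussian. The inequalities of Khinchin and Cauchy--Schwarz give $d\sqrt{N/3}\le\Delta\le d\sqrt N$, so $N\le R\le3N$. The $N$ values of $F/\sigma$ are independent standard Gaussian variables. Consequently
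\begin{gather*}
\E\|F\|_{m,\infty}\le\sigma\|Z\|_{m,\infty},\qquad \E\|F\|_\infty\le\sigma\sqrt{2\log(2N)},\\
\Prob\{\|F\|_\infty\le u\sigma\}=\big(1-\Prob\{|Z|>u\}\big)^N\ge\exp\big(-2Re^{-u^2/2}\big),\qquad u\ge1.
\end{gather*}
If $n$ is a power of two and $N$ is the least power of two with $N\ge n^{1-2p}$, then {\bf(d)} holds with $M=1$. Letting $N\to\infty$ proves the three sharpness claims of the Introduction.

The uniform integrability in {\bf(u)} cannot be omitted either, since a standardized variable can vanish with probability $1-n^{-2}$.
\end{rem}

\begin{rem}\label{old}
Let $f_i=c_i\phi_i$, where $\alpha\le\|\phi_i\|_1\le1$, and put $R_0=(\sum|c_i|^2)^2/\sum|c_i|^4$. If $\|\sum z_i\phi_i\|_1\le MR_0^{\,p}|z|_2$ for all $z$, then (\ref{param}) gives
$$
\sigma^2\ge\alpha^2\sum|c_i|^2,\qquad R\ge\alpha^4M^{-2}R_0^{1-2p}.
$$
The hypotheses of~\cite[Theorem 1]{g1}, which include those of~\cite{kt}, imply these conditions. Indeed, $\|\phi_i\|_2=1$ and a bound on $\|\phi_i\|_3$ give a lower bound on $\|\phi_i\|_1$.

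Complex functions are covered at the cost of a constant. Place $\operatorname{Re}f_i$ and $\operatorname{Im}f_i$ on two copies of $X$, each of mass $\frac12$. The norms of $F$ do not increase, and the new $L_1$-norms lie in $[a_i/2,a_i]$. By convexity $\Delta$ does not increase. So Theorem~\ref{main} holds with $\sigma/2$ and $R/16$ in place of $\sigma$ and $R$.
\end{rem}

\section{Applications and open problems}\label{app}

\head{The Problem of Montgomery-Smith and Semenov.}
Let $E$ be a rearrangement invariant space on $[0,1]$ in the sense of~\cite{lt}. Conjecture~3 of~\cite{ms} asks whether for all $f_1,\dots,f_n\in L_1[0,1]$ there are signs with\footnote{The arXiv version of~\cite{ms} prints the $L_1$-norm on the left. The proofs there show that the norm of $E$ is meant.}
\begin{equation}\label{ms}
\Big\|\sum\theta_if_i\Big\|_E\ge c\,\Big\|\sum\|f_i\|_1r_i\Big\|_E .
\end{equation}
It is proved there for $D$-convex spaces, in particular for each single norm $\|\cdot\|'_t$. Grigoriev~\cite[Conjecture 1]{g2} states the problem for $\|f_i\|_1=1$ and asks for one choice of signs with
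\begin{equation}\label{gr}
\Big\|\sum\theta_if_i\Big\|'_{2^k}\ge c\sqrt{nk},\qquad k=1,\dots,n.
\end{equation}
From Theorem~A he obtains the range $k\le\log n$. More recently Astashkin, Le\'snik and Wojciechowski~\cite{alw} proved a comparison with Rademacher sums in which the signs depend on $t$. They remark that a submajorization with one collection of signs cannot hold in general. With constant one it does fail, as an example at the end of this section shows. Theorem~\ref{signs} says that an absolute constant restores it.

\begin{cor}\label{ri}
Both (\ref{ms}) and (\ref{gr}) hold with an absolute constant $c>0$. The signs in (\ref{ms}) can be chosen independently of $E$.
\end{cor}

\begin{proof}
If $\|f\|'_t\le\|g\|'_t$ for all $t$, then $\|f\|_E\le\|g\|_E$; see~\cite[Section 2.a]{lt}. So Theorem~\ref{signs} gives (\ref{ms}).

For (\ref{gr}), split $\sum r_i$ into $k$ block sums $S_1,\dots,S_k$, each with at least $n/(2k)$ terms. The function $h=\prod_l(1+\sign S_l)$ satisfies $0\le h\le2^k$ and $\E h=1$. By (\ref{dual}) and Khinchin's inequality, $\|\sum r_i\|'_{2^k}\ge\sum_l\E|S_l|\ge\sqrt{nk/6}$.
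\end{proof}

As observed in~\cite{g2}, uniformly distributed signs cannot give (\ref{gr}) for large $k$. We use independent signs with nonzero means. Write $r=(r_1,\dots,r_n)$.

\begin{lem}\label{bias}
Let $N$ be a seminorm on $\mathbb R^n$ and let $\theta_i$ be independent signs with $\E\theta_i=y_i$. Then
$$
N(y)\le\E N(\theta)\le N(y)+2\,\E N(r).
$$
If $|y_i|\le\frac12$ for all $i$, then also $\E N(\theta)\ge\frac38\E N(r)$.
\end{lem}

\begin{proof}
This is the usual symmetrization. The first inequality is Jensen's. Let $\theta'$ be an independent copy of $\theta$ and put $d_i=|\theta_i-\theta_i'|$. Then $\theta-\theta'$ is distributed as $(d_ir_i)$ with $r$ independent of $d$. The function $d\mapsto\E_rN((d_ir_i))$ is convex and is even in each variable, so it is nondecreasing in each $d_i\ge0$. Since $d_i\le2$,
$$
\E N(\theta-y)\le\E N(\theta-\theta')\le2\,\E N(r).
$$
If $|y_i|\le\frac12$, then $\E d_i=1-y_i^2\ge\frac34$. Jensen's inequality now gives $2\E N(\theta)\ge\E N(\theta-\theta')\ge\frac34\E N(r)$.
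\end{proof}

The next lemma says that at a given scale either uniform signs or a suitable bias make the norm large. We tilt the signs towards a random point of $X$ by a Riesz product. This is close in spirit to the information-theoretic and Bayesian lower bounds for suprema of Liu~\cite{liu} and of Liu and Zadik~\cite{lz}.

\begin{lem}\label{riesz}
Let $\nu$ be a probability measure, $g_i\in L_1(\nu)$, $b\in[0,1]^n$ and $m\ge\exp(3|b|_2^2)$. Put $N(y)=\|\sum y_ig_i\|'_{m,\nu}$. Then
$$
\sum_ib_i\|g_i\|_1\le\max_{|y_i|\le b_i}N(y)+5\,\E N(r).
$$
\end{lem}

\begin{proof}
Put
$$
G=\sum_i r_ig_i,\qquad h(x,r)=\prod_i\big(1+b_ir_i\sign g_i(x)\big),\qquad H(r)=\int h\,d\nu .
$$
For fixed $x$, the function $h(x,\cdot)$ is the density of independent signs with means $b_i\sign g_i(x)$. Since $h\le\min(h,m)+h^2/m$,
$$
\sum_ib_i\|g_i\|_1=\E\int hG\,d\nu\le\E\int\min(h,m)|G|\,d\nu+\frac1m\int\E\big(h^2|G|\big)\,d\nu .
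$$
By (\ref{dual}) the first term is at most $\E\big((1+H)N(r)\big)$. By Lemma~\ref{bias},
$$
\E\big(HN(r)\big)=\int\E\big(h(x,r)N(r)\big)\,d\nu(x)\le\max_{|y_i|\le b_i}N(y)+2\,\E N(r).
$$
Further, $\E h^4\le\prod(1+6b_i^2+b_i^4)\le m^2$. By the Cauchy--Schwarz and Khinchin inequalities the second term is at most
$$
\int(\E G^2)^{1/2}d\nu\le\sqrt3\,\E\|G\|_1\le2\,\E N(r).
$$
Adding these estimates proves the lemma.
\end{proof}

\head{Proof of Theorem \ref{signs}.}
We may assume that all $a_i=\|f_i\|_1$ are positive. Put
$$
S(x)=\Big(\sum f_i(x)^2\Big)^{1/2},\qquad D=\int S\,d\mu,\qquad L=2^{14}.
$$
Then $|a|_2\le D\le\sum a_i$. Let $J\ge0$ be the largest integer with $L^JD\le\sum a_i$, and put $K_j=L^jD$.

\head{Step 1.}
We choose the scales, guided by Montgomery-Smith's description of Rademacher sums~\cite{m}. For $\lambda>0$ put
$$
b_i(\lambda)=\min(1,\lambda a_i),\qquad K(\lambda)=\sum a_ib_i(\lambda).
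$$
The function $K$ is continuous and nondecreasing, with range $(0,\sum a_i]$. So there are $\lambda_0<\dots<\lambda_J$ with $K(\lambda_j)=K_j$. Set $b^j=b(\lambda_j)$, $m_0=1$, and $m_j=\exp(3|b^j|_2^2)$ for $j\ge1$. We claim that
\begin{equation}\label{upper}
\Big\|\sum a_ir_i\Big\|'_{m_j}\le5K_j,\qquad1\le j\le J.
\end{equation}
Let $Y=\sum_{\lambda a_i\le1}a_ir_i$. By Jensen's inequality,
$$
\exp(\lambda\|Y\|'_t)\le t\,\E e^{\lambda|Y|}\le2t\exp\big(\lambda^2\E Y^2/2\big).
$$
Bounding the remaining summands by $a_i$, we obtain
$$
\Big\|\sum a_ir_i\Big\|'_t\le K(\lambda)+\frac{\log(2t)}\lambda .
$$
Now $|b^j|_2^2\le\lambda_jK_j$. Also $K_j\le\lambda_j|a|_2^2\le\lambda_jK_j^2$, so $\lambda_jK_j\ge1$. Thus $\log(2m_j)\le4\lambda_jK_j$, and (\ref{upper}) follows.

\head{Step 2.}
At each scale we change the density so that the bias used at smaller scales has little effect. For $1\le j\le J$ put
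$$
\psi_j=\frac12+\frac S{4D}+\frac1{4K_{j-1}}\sum_ib_i^{j-1}|f_i|,\qquad
N_j(y)=\Big\|\sum_iy_i\frac{f_i}{\psi_j}\Big\|'_{m_j,\,\psi_j\mu}.
$$
Here $\int\psi_j\,d\mu=1$. By (\ref{dens}) and the inequality $\|\cdot\|'_t\le\|\cdot\|_\infty$,
\begin{align}
N_j(y)&\le2\Big\|\sum y_if_i\Big\|'_{m_j,\mu},\label{n1}\\
N_j(y)&\le4D|y|_2,\label{n2}\\
N_j(y)&\le4K_{j-1}\quad\text{if }|y_i|\le b_i^{j-1}\text{ for all }i.\label{n3}
\end{align}
Lemma~\ref{riesz} with $b=b^j-b^{j-1}$ provides a vector $y^j$ such that
\begin{equation}\label{yj}
|y^j_i|\le b_i^j-b_i^{j-1},\qquad K_j-K_{j-1}\le N_j(y^j)+5\,\E N_j(r).
\end{equation}

\head{Step 3.}
Choose signs $\tau_J,\tau_{J-1},\dots,\tau_1$, in this order, so that
$$
N_j\Big(\sum_{l\ge j}\tau_ly^l\Big)\ge N_j(y^j).
$$
This is possible because $N_j(v+y^j)+N_j(v-y^j)\ge2N_j(y^j)$ for every $v$. Let $y=\sum_{l=1}^J\tau_ly^l$. The bounds on $|y_i^l|$ telescope, so $|y_i|\le1$ and $|\sum_{l<j}\tau_ly^l_i|\le b_i^{j-1}$. By (\ref{n3}),
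$$
N_j(y)\ge N_j(y^j)-4K_{j-1}.
$$

Let $\theta_i$ be independent signs with $\E\theta_i=y_i/2$. By (\ref{yj}) and Lemma~\ref{bias},
$$
\frac{K_j}2\le K_j-5K_{j-1}\le N_j(y)+5\,\E N_j(r)\le\Big(2+\frac{40}3\Big)\E N_j(\theta).
$$
Hence $\E N_j(\theta)\ge K_j/32$ for all $1\le j\le J$.

\head{Step 4.}
By (\ref{n2}) and Proposition~\ref{conc}, $\Var N_j(\theta)\le64D^2$ for every $j$. Chebyshev's inequality gives
$$
\sum_{j=1}^J\Prob\Big\{N_j(\theta)<\frac{K_j}{64}\Big\}\le2^{18}\sum_{j\ge1}L^{-2j}<\frac1{1000}.
$$
The seminorm $N_0(z)=\|\sum z_if_i\|_1$ is $D$-Lipschitz, so $\Var N_0(\theta)\le4D^2$. By Lemma~\ref{bias} and Khinchin's inequality, $\E N_0(\theta)\ge\frac38D/\sqrt3\ge D/5$. The one-sided Chebyshev inequality gives
$$
\Prob\Big\{N_0(\theta)\le\frac D{10}\Big\}\le\frac4{4+10^{-2}}=1-\frac1{401}.
$$
So some realization of $\theta$ avoids all these events. By (\ref{n1}), it satisfies
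$$
\Big\|\sum\theta_if_i\Big\|'_{m_j}\ge\frac{K_j}{128},\qquad0\le j\le J.
$$

Given $t\ge1$, let $j\le J$ be the largest index with $m_j\le t$. Then $\|\sum\theta_if_i\|'_t\ge K_j/128$. On the other hand, $\|\sum a_ir_i\|'_t\le5LK_j$. For $j<J$ this follows from (\ref{upper}) at $m_{j+1}$, and for $j=J$ from $\sum a_i<LK_J$. Since $640L<2^{24}$, Theorem~\ref{signs} is proved.\qed

\head{Two Questions.}
What is the best constant in Theorem~\ref{signs}? We have not tried to optimize it, but it is at most $\frac45$. To see this, let $f_1=f_2=\frac45$ on $[0,\frac34]$ and $f_1=-f_2=\frac85$ on $(\frac34,1]$. Then $\|f_1\|_1=\|f_2\|_1=1$ and $\|f_1\pm f_2\|'_2=\frac85$, whereas $\|r_1+r_2\|'_2=2$.

In Remark~\ref{sharp}, the quantity $-\log\Prob\{\|F\|_\infty\le u\sigma\}$ is of order $Ru^{-1}e^{-u^2/2}$ for $u\ge1$. For Gaussian coefficients, can the factor $e^{-(1+\eta)u^2/2}$ in Corollary~\ref{unif} always be replaced by $u^{-1}e^{-u^2/2}$ in this range?

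\end{document}
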